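\documentclass[comsoc]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs,cite}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\lead}{\operatorname{lead}}
\newcommand{\ent}{\mathsf{H}}

\begin{document}

\title{Complete-$S$ Pliable Index Coding\\ Is as Hard as Index Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the optimal broadcast rate of complete-$S$ pliable-index-coding instances, in which the presence of a receiver depends only on how many messages it has. Several families of these instances have been solved using decoding chains. We show that the class as a whole is as hard as general index coding. From any index-coding instance and any rational threshold, we construct a complete-$S$ instance and an integer $\ell$ such that the new instance has optimal rate $\ell$ if and only if the rate of the original instance is at most the threshold. Together with a theorem of Yashfe, this makes the complete-$S$ problem undecidable. Our method also gives the exact rate of a family of complete-$S$ instances indexed by hypergraphs. In this family, the absent-receiver lower bound of Ong, Vellambi, Sadeghi, and Kliewer can equal $m-r$, for $m$ messages and arbitrarily large $r$, while the optimal rate exceeds $m-1-\epsilon$. We further identify $m$ minus the optimal rate with the growth exponent of uniform set families with prescribed intersection sizes, and the absent-receiver bound with F\"uredi's rank bound on that exponent. Our results thus disprove F\"uredi's conjecture that the rank exceeds the exponent by at most one.
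\end{abstract}

\section{Introduction}

In index coding~\cite{baryossef}, a sender broadcasts to receivers that each know some of its messages and each want a specified further message. The problem is equivalent to general network coding~\cite{effros}, and its optimal rate is unknown in general. Pliable index coding~\cite{brahma} relaxes the demands: a receiver is satisfied by any message that it does not yet know.

The search for exact pliable rates has concentrated on the \emph{complete-$S$} instances of Liu and Tuninetti~\cite{liu}. Such an instance is specified by the number of messages $m$ and a set $S$ of integers. It contains every receiver whose number of known messages lies in $S$, and no other receiver. The optimal rate is known when $S$ or its complement is an interval, and in some further cases. The converses rest on decoding chains. Ong, Vellambi, Sadeghi, and Kliewer~\cite{ong} developed decoding chains into a lower bound for every instance, expressed through the receivers that are \emph{absent}. They proved that it is tight for several classes, and asked for broader classes on which it stays tight or can be improved.

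Two questions arise from these works. Can the optimal rate be determined for every complete-$S$ instance? Is the absent-receiver bound tight, or at least nearly tight, on these instances? Their full symmetry suggests a positive answer to both. We show that both answers are negative.

\subsection{Contributions}

The obstacle is that a complete-$S$ instance gives no message any special role, so there is no evident place to embed a given coding problem. We choose $S$ so that every good code has to single out certain messages, and has to make them satisfy relations that we prescribe. The results are as follows.

\begin{itemize}
\item In Theorem~\ref{thm:sets}, we show that $m$ minus the optimal rate of a complete-$S$ instance is the growth exponent in a classical problem of extremal set theory. By Lemma~\ref{lem:rank}, the bound of~\cite{ong} is F\"uredi's rank bound~\cite{furedi} for that problem. These two statements are translations that use known tools.

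\item In Lemmas~\ref{lem:achieve}--\ref{lem:entropy}, we develop our main technique. We permit only those numbers of unknown messages that are sums of certain widely separated weights. Comparing sizes then produces a canonical chain of message sets, and counting modulo primes locates the special messages.

\item In Theorem~\ref{thm:hypergraph}, we associate a complete-$S$ instance with every hypergraph. Its optimal rate is $m$ minus the fractional covering number, and its absent-receiver bound is $m$ minus the integral covering number. Corollary~\ref{cor:gap} deduces that the bound can be off by an arbitrarily large amount. This disproves a conjecture of F\"uredi from 1983.

\item In Theorem~\ref{thm:main}, our main result, we reduce the problem of comparing the broadcast rate of an arbitrary index-coding instance with a rational number to the same problem for complete-$S$ instances. The reduction is exact and covers all codes, linear or not. Corollary~\ref{cor:undecidable} deduces that no algorithm decides whether a complete-$S$ instance has a given optimal rate, or whether the absent-receiver bound is tight for it.
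\end{itemize}

Section~\ref{sec:related} discusses earlier work, and Section~\ref{sec:setup} defines the problem. Section~\ref{sec:absent} expresses rates and bounds through absent receivers. Section~\ref{sec:layout} presents the construction, and Section~\ref{sec:application} applies it.

\section{Related Works}\label{sec:related}

Brahma and Fragouli~\cite{brahma} introduced pliable index coding and showed that finding an optimal linear code is NP-hard. Song and Fragouli~\cite{song} gave a deterministic polynomial-time algorithm that serves $n$ receivers with $O(\log^2 n)$ transmissions. Exact rates were obtained by Liu and Tuninetti~\cite{liu} for the complete-$S$ instances mentioned above. Ong et al.~\cite{ong} obtained them for instances with at most four absent receivers or with certain nested patterns of absent receivers.

For index coding, Blasiak, Kleinberg, and Lubetzky~\cite{bkl} showed that the acyclic-subgraph bound, of which decoding chains are the pliable form, can be far from the broadcast rate. Li~\cite{li} proved that exact solvability over some alphabet is undecidable for network coding, and hence for index coding. Yashfe~\cite{yashfe} proved that membership in the closure of the entropic region is undecidable. All of these constructions use carefully chosen dependencies between named variables, which a complete-$S$ instance cannot specify.

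In extremal set theory, Deza, Erd\H{o}s, and Frankl~\cite{def} studied the largest family of $m$-element sets whose pairwise intersections have sizes in a prescribed set, known as an $L$-system. F\"uredi~\cite{furedi} bounded its growth exponent by a finite combinatorial quantity, the rank, and conjectured that the exponent is at least the rank minus one; see the survey~\cite{ft}. Frankl, Ota, and Tokushige~\cite{fot} determined almost all exponents for $m\le 12$, and R\"odl and Tengan~\cite{rt} confirmed the conjecture for intersection patterns given by Steiner systems. Frankl~\cite{frankl} proved that every rational number that is at least one occurs as an exponent. We are not aware of an earlier counterexample to the conjecture.

Several of our ingredients have precedents. Passing between an index code and its largest fibre is standard~\cite{alon,mazumdar}, and Gadouleau~\cite{gadouleau} formulated such coding problems in terms of closure operators. Replacing points by blocks of chosen sizes is used in~\cite{frankl}, and divisibility arguments are a classical tool for intersection problems~\cite{fw}. Inequality~\eqref{eq:shearer} below is a variant of Shearer's lemma~\cite{shearer}. Enforcing a functional dependence with an auxiliary key is a familiar device in network-coding reductions~\cite{changrant,effros}.

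\section{Problem Setup}\label{sec:setup}

We write $[a:b]=\{a,\dotsc,b\}$ and $X_H=(X_i:i\in H)$. Entropy is denoted by $\ent$, and logarithms are to base two.

A pliable-index-coding instance $\mathcal{P}$ has $m$ messages $X_1,\dotsc,X_m$ and a collection $\mathbb{U}$ of proper subsets of $[1:m]$. Each $H\in\mathbb{U}$ is a \emph{present} receiver that knows $X_H$. Every other proper subset of $[1:m]$ is an \emph{absent} receiver. A code consists of
\begin{itemize}
\item a finite message alphabet $\mathcal{X}$ of size $q\ge2$,
\item an encoding function $\mathsf{E}:\mathcal{X}^m\to\mathcal{Y}$, and
\item a decoding choice $D:\mathbb{U}\to[1:m]$ with $D(H)\notin H$,
\end{itemize}
such that $X_{D(H)}$ is a function of $\mathsf{E}(X_{[1:m]})$ and $X_H$ for every $H\in\mathbb{U}$. The rate of the code is $\log|\mathcal{Y}|/\log q$. The \emph{optimal broadcast rate} $\beta(\mathcal{P})$ is the infimum of the rates of all codes, and the \emph{saving} is
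\begin{equation}
\sigma(\mathcal{P}):=m-\beta(\mathcal{P}).
\end{equation}
A \emph{fibre} is the preimage of a codeword under $\mathsf{E}$. Using a code $s$ times in parallel gives a code of the same rate over $\mathcal{X}^s$.

\begin{remark}\label{rem:integer}
Our $\beta$ is the usual real-valued broadcast rate. In~\cite{ong}, the alphabets are $\mathcal{X}=\mathbb{F}_q$ and $\mathcal{Y}=\mathbb{F}_q^\ell$, and $\beta_q$ is the least feasible integer $\ell$. Since $\beta_q\ge\beta$, our lower bounds hold for every $\beta_q$. Our achievability results, and hence Theorem~\ref{thm:main}, concern $\beta$.
\end{remark}

An index-coding instance $\mathcal{I}$ is a list of receivers $(H,j)$ with $j\notin H$, where the receiver knows $X_H$ and must decode $X_j$. Its rate $\beta(\mathcal{I})$ is defined in the same way. Fixing $D$ turns $\mathcal{P}$ into an index-coding instance, and $\beta(\mathcal{P})$ is the minimum of the rates of these finitely many instances~\cite[Lemma~2]{ong}.

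\begin{definition}
For $S\subseteq[0:m-1]$, the \emph{complete-$S$} instance has $\mathbb{U}=\{H:|H|\in S\}$. We call $\Lambda:=[0:m-1]\setminus S$ its set of \emph{absent sizes}.
\end{definition}

We now recall the bound of~\cite{ong}. For a fixed $D$, a decoding chain grows a set $C$ from $\emptyset$ to $[1:m]$, one message at a time. If $C$ is present, then $D(C)$ is added. If $C$ is absent, one may add any $D(B)\notin C$ with $B\subseteq C$ present, or one may \emph{skip} a message, that is, add an arbitrary message outside $C$. Let $L^*(\mathcal{P})$ be the maximum over $D$ of the least possible number of skipped messages. The \emph{absent-receiver bound}~\cite[Theorem~1]{ong} is
\begin{equation}\label{eq:chain}
\beta(\mathcal{P})\ge m-L^*(\mathcal{P}).
\end{equation}
It holds for the real-valued rate because the codeword and the skipped messages determine all messages.

\section{Rates and Bounds in Terms of Absent Receivers}\label{sec:absent}

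\subsection{An Entropic Expression for the Optimal Rate}

A \emph{polymatroid} is a monotone submodular set function $f$ with $f(\emptyset)=0$. Write $f(A\mid B)=f(A\cup B)-f(B)$, and say that $B$ \emph{determines} $A$ if $f(A\mid B)=0$. The closure $\cl(B)$ is the set of all elements that $B$ determines. A set equal to its closure is a \emph{flat}. Closures are flats, and so are intersections of flats.

A polymatroid is \emph{almost entropic} if it is a limit of functions $A\mapsto c\,\ent(X_A)$, where $c>0$ and the random variables take finitely many values. These polymatroids form a closed convex cone~\cite{zy}. In particular, if $f$ is almost entropic, then so is $f(\,\cdot\mid B)$. Merging or deleting elements also preserves the property.

\begin{definition}
A polymatroid $f$ on $[1:m]$ is \emph{admissible} for $\mathcal{P}$ if it is almost entropic, $f(i)\le1$ for all $i$, and each of its flats other than $[1:m]$ is an absent receiver.
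\end{definition}

The next two lemmas are standard in substance. We prove them in the Appendix.

\begin{lemma}\label{lem:variational}
\begin{enumerate}[(a)]
\item For an index-coding instance $\mathcal{I}$ with $m$ messages, $m-\beta(\mathcal{I})$ is the maximum of $f([1:m])$ over almost entropic $f$ with $f(i)\le1$ for all $i$ and $f(j\mid H)=0$ for all receivers $(H,j)$.
\item For a pliable instance $\mathcal{P}$, the saving $\sigma(\mathcal{P})$ is the maximum of $f([1:m])$ over admissible $f$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:sw}
Let $f$ be almost entropic, and let $A$ and $B$ be subsets of its ground set. Then $f$ has an almost entropic extension by one element $W$ such that $A$ determines $W$, $f(W)\le f(A\mid B)$, and $B\cup\{W\}$ determines $A$.
\end{lemma}

\begin{remark}
Without a symmetry requirement, index coding embeds easily into pliable index coding. Let $B$ be present if and only if $H\subseteq B$ and $j\notin B$ for some receiver $(H,j)$ of $\mathcal{I}$. The two maximisations in Lemma~\ref{lem:variational} then coincide. This embedding depends entirely on which messages $B$ contains, so it says nothing about complete-$S$ instances.
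\end{remark}

\subsection{The Absent-Receiver Bound as a Rank}

For a family $\mathbb{J}$ of proper subsets of $[1:m]$, let $\rank(\mathbb{J})$ be the least size of a set contained in no member of $\mathbb{J}$.

\begin{lemma}\label{lem:rank}
$L^*(\mathcal{P})$ is the maximum of $\rank(\mathbb{J})$ over intersection-closed families $\mathbb{J}$ of absent receivers.
\end{lemma}

\begin{IEEEproof}
Given $\mathbb{J}$ and a present receiver $H$, the intersection of $[1:m]$ and all members of $\mathbb{J}$ containing $H$ is strictly larger than $H$. Choose $D(H)$ in this intersection but outside $H$. If all skipped messages of a chain were to lie in one $J\in\mathbb{J}$, then by induction the chain would never leave $J$. Hence every chain skips at least $\rank(\mathbb{J})$ messages.

Conversely, given $D$, let $\mathbb{J}$ consist of the proper subsets $C$ such that $D(B)\in C$ for all present $B\subseteq C$. This family is intersection-closed, and its members are absent. Take a set $G$ of size $\rank(\mathbb{J})$ contained in no member. Build a chain that skips only when $C\in\mathbb{J}$, and then skips a message of $G\setminus C$. It skips at most $|G|$ messages.
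\end{IEEEproof}

\subsection{Linking Complete-$S$ Instances to Intersection Problems}

Let $\ex(\nu,m,\Lambda)$ be the largest size of a family of $m$-subsets of $[1:\nu]$ in which any two distinct members intersect in a number of points that lies in $\Lambda$. F\"uredi's rank, written $\rank(m,\Lambda)$, is the maximum rank of an intersection-closed family of subsets of $[1:m]$ with sizes in $\Lambda$. He proved that $\ex(\nu,m,\Lambda)=O(\nu^{\rank(m,\Lambda)})$ as $\nu\to\infty$, and conjectured that
\begin{equation}\label{eq:furedi}
\ex(\nu,m,\Lambda)=\Omega\big(\nu^{\rank(m,\Lambda)-1}\big).
\end{equation}

The \emph{agreement set} of two words of length $m$ is the set of coordinates in which they are equal. We use F\"uredi's structure theorem~\cite{furedi} in the following form. For each $m$ there is $c_m>0$ such that every family $\mathbb{F}$ of $m$-sets has an $m$-partite subfamily $\mathbb{F}^*$, with $|\mathbb{F}^*|\ge c_m|\mathbb{F}|$, that has this property. When the members of $\mathbb{F}^*$ are viewed as words, the agreement sets of any one word with the other words form the same intersection-closed family $\mathbb{J}$.

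\begin{theorem}\label{thm:sets}
Let $\mathcal{P}$ be the complete-$S$ instance with $m$ messages and absent sizes $\Lambda$. Then $L^*(\mathcal{P})=\rank(m,\Lambda)$, and
\begin{equation}
\nu^{\sigma(\mathcal{P})-o(1)}\le\ex(\nu,m,\Lambda)\le c_m^{-1}\,\nu^{\sigma(\mathcal{P})}.
\end{equation}
\end{theorem}

\begin{IEEEproof}
The first statement is Lemma~\ref{lem:rank}.

Take a code of rate $\rho$ over an alphabet of size $q$, and use it $s$ times in parallel. Some fibre has at least $q^{s(m-\rho)}$ words. The agreement set $H$ of two distinct words in a fibre is absent, since a present receiver $H$ would decode the same value from both words in a coordinate where they differ. The sets $\{(i,x_i):i\in[1:m]\}$, for $x$ in the fibre, therefore form a valid family on $mq^s$ points. Since $\ex$ is monotone in $\nu$, the lower bound follows.

For the upper bound, apply the structure theorem to a largest valid family. The members of $\mathbb{J}$ are absent. Let $X$ be uniform on $\mathbb{F}^*$, and let $f(A)=\ent(X_A)/\log\nu$. For a present $H$, there is a $j\notin H$ that lies in all members of $\mathbb{J}$ containing $H$, so $X_H$ determines $X_j$. Thus $f$ is admissible, and Lemma~\ref{lem:variational} gives $|\mathbb{F}^*|\le\nu^{\sigma(\mathcal{P})}$.
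\end{IEEEproof}

\section{Complete-$S$ Instances with a Prescribed Structure}\label{sec:layout}

\subsection{The Construction}

\begin{definition}
A \emph{layout} consists of integers $1\le N\le d$ and, for each $v\in[1:N]$, a family $\mathbb{A}_v$ of non-empty subsets of $[v+1:d]$. We call the elements of $[1:d]$ \emph{digits}, and those of $[1:N]$ \emph{levels}. A non-empty set $J$ of digits is \emph{allowed} if $v=\min J$ is a level and $J$ meets every set in $\mathbb{A}_v$.
\end{definition}

Informally, each level carries a piece of information. A set $A\in\mathbb{A}_v$ expresses the requirement that the digits in $A$, together with the earlier levels, reveal level $v$.

Choose primes $p_1,\dotsc,p_d$ with $p_{i+1}>4p_i$, and define
\begin{equation}
w_i:=\prod_{j\ne i}p_j,\qquad w(J):=\sum_{i\in J}w_i.
\end{equation}
\emph{The instance of the layout} is the complete-$S$ instance with
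\begin{equation}
m=w([1:d]),\qquad \Lambda=\{m-w(J):J\text{ allowed}\}.
\end{equation}
Thus a receiver is absent exactly when its number of unknown messages is the weight of an allowed set.

We use two properties of the weights. First, $w_i>4w_{i+1}$, so
\begin{equation}\label{eq:scale}
w([i+1:d])<w_i/3.
\end{equation}
In particular, distinct sets have distinct weights, and $w_v\le w(J)<4w_v/3$ when $\min J=v$. Second,
\begin{equation}\label{eq:mod}
w(J)\equiv
\begin{cases}
w_i\not\equiv0 \pmod{p_i}, & \text{if } i\in J,\\
0 \pmod{p_i}, & \text{if } i\notin J.
\end{cases}
\end{equation}

\begin{example}
Let $N=d=2$, $\mathbb{A}_1=\{\{2\}\}$, $\mathbb{A}_2=\emptyset$, and $(p_1,p_2)=(2,11)$. Then $(w_1,w_2)=(11,2)$ and $m=13$. The allowed sets are $\{1,2\}$ and $\{2\}$, so $\Lambda=\{0,11\}$. Two distinct sets of size $11$ intersect in $9$ or $10$ messages, so an admissible polymatroid has at most one flat of size $11$. A message outside that flat determines all messages. The code has been forced to single out a message that plays the role of digit~$2$.
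\end{example}

\subsection{Achievability}

\begin{lemma}\label{lem:achieve}
Let $z_1,\dotsc,z_N$ be finitely valued random variables, and let $V_1,\dotsc,V_d$ be functions of them with $\ent(V_i)\le\eta$, where $\eta>0$. Suppose that, for every level $v$,
\begin{enumerate}[(i)]
\item $V_v$ is a function of $z_{[1:v]}$, and $z_v$ is a function of $V_v$;
\item $z_v$ is a function of $(V_A,z_{[1:v-1]})$ for each $A\in\mathbb{A}_v$.
\end{enumerate}
Then the instance of the layout has $\sigma\ge\ent(z_{[1:N]})/\eta$.
\end{lemma}

\begin{IEEEproof}
Partition $[1:m]$ into blocks $B_i$ of sizes $w_i$, and assign the variable $V_i$ to every element of $B_i$. Let $f$ be the resulting entropy function divided by $\eta$. By Lemma~\ref{lem:variational}, it suffices to show that every flat $F\ne[1:m]$ is absent.

Such a flat is a union of blocks. Let $J$ index the blocks outside it. Since $F\ne[1:m]$, there is a first level $v$ such that $F$ does not determine $z_v$. By~(i), $\min J=v$. By~(ii), $J$ meets every $A\in\mathbb{A}_v$. So $J$ is allowed, and $|F|=m-w(J)\in\Lambda$.
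\end{IEEEproof}

\subsection{Recovering the Layout from Cardinalities}

An arbitrary code need not respect any partition into blocks. The next lemma lets us find individual messages regardless.

\begin{lemma}\label{lem:count}
Let $\mathbb{G}$ be a non-empty union-closed family of subsets of $[1:m]$ whose sizes are all congruent to the same non-zero residue modulo $p$. Then the members of $\mathbb{G}$ have a common element.
\end{lemma}

\begin{IEEEproof}
Let the members be $R_1,\dotsc,R_s$. By inclusion--exclusion,
\begin{equation*}
\Big|\bigcap_{i=1}^sR_i\Big|=\sum_{\emptyset\ne I\subseteq[1:s]}(-1)^{|I|+1}\Big|\bigcup_{i\in I}R_i\Big|.
\end{equation*}
All unions have the same residue, and the signs sum to one. So the left side has that residue too.
\end{IEEEproof}

Let $\mathbb{D}$ be any union-closed family consisting of $\emptyset$ and complements of absent receivers in the instance of a layout. Each $R\in\mathbb{D}$ has $|R|=w(J)$ for a unique $J$, which is allowed or empty. We call $J$ the \emph{pattern} of $R$, and set $\lead(R):=\min J$, with $\lead(\emptyset):=\infty$. For $v\in[0:N]$, define
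\begin{equation}
U_v:=\bigcup\{R\in\mathbb{D}:\lead(R)>v\}.
\end{equation}
Then $U_v\in\mathbb{D}$ and $U_0\supseteq U_1\supseteq\dotsb\supseteq U_N=\emptyset$.

\begin{lemma}\label{lem:structure}
The family $\mathbb{D}$ has the following properties.
\begin{enumerate}[(a)]
\item $\lead(R\cup R')=\min\{\lead(R),\lead(R')\}$ for $R,R'\in\mathbb{D}$. Hence $R\subseteq U_v$ if and only if $\lead(R)>v$.
\item Let $Q$ be a set of levels and $c$ a digit with $\{c\}\in\mathbb{A}_v$ for all $v\in Q$. Then some message lies in every member of $\mathbb{D}$ whose lead is in $Q$.
\item Suppose that some member of $\mathbb{D}$ has lead $e$, where $e$ is a level. Then there is a message $x_e\in U_{e-1}\setminus U_e$ that lies in every member whose pattern contains $e$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
(a) Let $v$ be the smaller of the two leads, which we may assume to be finite. Then $w_v\le|R\cup R'|<8w_v/3$. By~\eqref{eq:scale}, a pattern with a larger minimum has weight below $w_v$, and one with a smaller minimum has weight above $4w_v$. So $\lead(R\cup R')=v$. It follows that $\lead(U_v)>v$ for every $v$, which gives the second statement.

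(b) By~(a), the members with lead in $Q$ form a union-closed family. If this family is empty, any message will do. Otherwise, all their patterns contain $c$, so by~\eqref{eq:mod} we can apply Lemma~\ref{lem:count} with $p=p_c$.

(c) Put $U=U_{e-1}$, which has lead $e$ by~(a). For $R\in\mathbb{D}$, let
\begin{equation*}
\Delta(R):=|U\setminus R|=|R\cup U|-|R|<4w_e/3.
\end{equation*}
Suppose that the patterns of $R$ and $R\cup U$ differ, and let $j$ be the smallest digit at which they do. By~\eqref{eq:scale}, $j$ belongs to the pattern of $R\cup U$ and not to that of $R$, and
\begin{equation*}
2w_j/3<\Delta(R)<4w_j/3.
\end{equation*}
This excludes $j<e$. So, for every $R\in\mathbb{D}$, one of the following holds:
\begin{itemize}
\item $j=e$. Then the pattern of $R$ does not contain $e$, and $\Delta(R)>2w_e/3$.
\item $j>e$, or the two patterns are equal. Then $\Delta(R)<w_e/3$, and $p_e$ divides $\Delta(R)$ by~\eqref{eq:mod}.
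\end{itemize}
Let $\mathbb{N}=\{R\in\mathbb{D}:\Delta(R)<w_e/3\}$. This family contains every member whose pattern contains $e$, and it is closed under taking unions with members of $\mathbb{D}$. For $R\in\mathbb{N}$ we have $R\cup U_e\in\mathbb{N}$, and therefore
\begin{equation*}
|(R\cap U)\setminus U_e|=|U|-\Delta(R\cup U_e)-|U_e|\equiv w_e\pmod{p_e}.
\end{equation*}
Here we used that the pattern of $U$ contains $e$, whereas that of $U_e$ does not. The sets $(R\cap U)\setminus U_e$, for $R\in\mathbb{N}$, form a non-empty union-closed family. Lemma~\ref{lem:count} gives the required common element.
\end{IEEEproof}

\subsection{A Converse for the Instance of a Layout}

Let $f$ be admissible, and take $\mathbb{D}$ to be the family of complements of its flats. Define
\begin{equation}
F_v:=[1:m]\setminus U_v,\qquad \delta_v:=f(F_v)-f(F_{v-1}).
\end{equation}
The flats $F_0\subseteq\dotsb\subseteq F_N$ run from $\cl(\emptyset)$ to $[1:m]$. So $\delta_v\ge0$ and
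\begin{equation}\label{eq:sum}
f([1:m])=\delta_1+\dotsb+\delta_N.
\end{equation}
If $\delta_v>0$, then $U_{v-1}\ne U_v$, so some member has lead $v$.

\begin{lemma}\label{lem:entropy}
\begin{enumerate}[(a)]
\item If a message set $B$ meets every member of $\mathbb{D}$ with lead $v$, then $B\cup F_{v-1}$ determines $F_v$.
\item If $Q$ is a set of levels and $c$ is a digit with $\{c\}\in\mathbb{A}_v$ for all $v\in Q$, then
\begin{equation}\label{eq:shearer}
\sum_{v\in Q}\delta_v\le1.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
(a) Let $R$ be the complement of $\cl(B\cup F_{v-1})$. It is a member of $\mathbb{D}$ contained in $U_{v-1}$, so $\lead(R)\ge v$. It does not meet $B$, so $\lead(R)\ne v$. Hence $R\subseteq U_v$.

(b) Let $y$ be the message given by Lemma~\ref{lem:structure}(b).Since $f(F_0)=0$ and $F_N=[1:m]$,
\begin{equation*}
1\ge f(y)=\sum_{v=1}^N\big[f(y\mid F_{v-1})-f(y\mid F_v)\big].
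\end{equation*}
Every term is non-negative by submodularity. For $v\in Q$, part~(a) gives $f(\{y\}\cup F_{v-1})=f(\{y\}\cup F_v)$, so the term equals $\delta_v$.
\end{IEEEproof}

\section{Applications of Results -- Optimal Rates and Equivalence}\label{sec:application}

\subsection{Optimal Rates for Instances Defined by Hypergraphs}

Let $Q_1,\dotsc,Q_t$ be subsets of $[1:N]$ with union $[1:N]$. The covering number $\tau$ is the least number of these sets that cover $[1:N]$, and the fractional covering number $\tau^*$ is the value of its linear-programming relaxation. By duality, $\tau^*$ is the maximum of $\sum_v\delta_v$ over $\delta\ge0$ with $\sum_{v\in Q_i}\delta_v\le1$ for all $i$.

\begin{theorem}\label{thm:hypergraph}
Let $\mathcal{P}$ be the instance of the layout with $d=N+t$ and $\mathbb{A}_v=\{\{N+i\}:v\in Q_i\}$. Then
\begin{equation}
\beta(\mathcal{P})=m-\tau^*\quad\text{and}\quad L^*(\mathcal{P})=\tau.
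\end{equation}
\end{theorem}

\begin{IEEEproof}
Lemma~\ref{lem:variational}, \eqref{eq:sum}, and~\eqref{eq:shearer} give $\sigma\le\tau^*$. For achievability, take an optimal rational $\delta$ with common denominator $\eta$. Let the $z_v$ be independent, with $z_v$ uniform on $\eta\delta_v$ bits. Put $V_v=z_v$ and $V_{N+i}=z_{Q_i}$. Lemma~\ref{lem:achieve} gives $\sigma\ge\tau^*$.

We compute $L^*$ using Lemma~\ref{lem:rank}. Let $\mathbb{J}$ be an intersection-closed family of absent receivers, and let $\mathbb{D}$ consist of $\emptyset$ and the complements of its members. Apply Lemma~\ref{lem:structure}(b) to each $Q_i$ in a smallest cover. This gives at most $\tau$ messages that together meet every non-empty member of $\mathbb{D}$. Hence $\rank(\mathbb{J})\le\tau$.

For the reverse inequality, partition $[1:m]$ into blocks $B_i$ of sizes $w_i$, and let
\begin{equation*}
R_v=B_v\cup\bigcup_{i:\,v\in Q_i}B_{N+i}.
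\end{equation*}
The complements of the non-empty unions of the sets $R_v$ form an intersection-closed family of absent receivers. A set contained in none of them meets every $R_v$. Replace each of its messages in $B_{N+i}$ by $Q_i$, and each of its messages in $B_v$, for $v\le N$, by some $Q_i$ containing $v$. This yields a cover, so the family has rank at least $\tau$.
\end{IEEEproof}

\begin{corollary}\label{cor:gap}
For every integer $r\ge2$ and every $\epsilon\in(0,1)$, there is a complete-$S$ instance with
\begin{equation}
L^*=r\quad\text{and}\quad m-1-\epsilon<\beta<m-1.
\end{equation}
For this instance, $\beta_q=m-1$ for every field size $q$. Its absent sizes satisfy $\rank(m,\Lambda)=r$ and $\ex(\nu,m,\Lambda)=O(\nu^{1+\epsilon})$. In particular, conjecture~\eqref{eq:furedi} is false.
\end{corollary}

\begin{IEEEproof}
For $t\ge r$, let the levels be the $(r-1)$-subsets of $[1:t]$, in any order, and let $Q_i$ consist of those that avoid $i$. The sets $Q_i$ with $i\in I$ cover all levels if and only if $|I|\ge r$, so $\tau=r$. Each level lies in $t-r+1$ of the sets, and the sets have equal sizes. Uniform weights therefore show that $\tau^*=t/(t-r+1)$. Take $t$ large and apply Theorems~\ref{thm:hypergraph} and~\ref{thm:sets}.

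Finally, $\beta_q$ is an integer with $\beta_q\ge\beta>m-2$. It is at most $m-1$ because some receiver is absent~\cite[Theorem~5]{ong}.
\end{IEEEproof}

\begin{example}
Taking $r=3$ and $t=5$ gives ten levels and fifteen digits. The bound~\eqref{eq:chain} is $m-3$, and the optimal rate is $m-5/3$. Conjecture~\eqref{eq:furedi} predicts families of size $\Omega(\nu^2)$, but all valid families have size $O(\nu^{5/3})$.
\end{example}

\subsection{Equivalence with Index Coding}

\begin{theorem}\label{thm:main}
There is an algorithm that, given an index-coding instance $\mathcal{I}$ with $k$ messages and a rational number $\theta\in(0,k)$, outputs a complete-$S$ instance $\mathcal{P}$ and an integer $\ell$ such that $\beta(\mathcal{P})\ge m-L^*(\mathcal{P})\ge\ell$ and
\begin{equation}
\beta(\mathcal{P})=\ell\iff\beta(\mathcal{I})\le\theta.
\end{equation}
\end{theorem}

In the other direction, a pliable instance has rate at most $\theta$ if and only if one of its finitely many decoding choices does. Thus the two threshold problems reduce to each other.

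\subsubsection{The layout}

Write $\theta=b/a$ with positive integers $a,b$ and $a$ even. The first $t=b+a+ka$ levels are \emph{source levels}. They form three consecutive groups $T_1,T_2,T_3$ of sizes $b$, $a$, and $ka$. The remaining levels are \emph{nodes}, divided into the following disjoint groups:
\begin{itemize}
\item $M_1,\dotsc,M_k$ and $K_1,\dotsc,K_k$, each with $a$ nodes;
\item $Y$ and $K_0$, each with $b$ nodes;
\item $Z$, with $ka-b$ nodes.
\end{itemize}
Write $M_H=\bigcup_{j\in H}M_j$ and $M=M_{[1:k]}$. The number of levels is $N=4ka+a+2b$, which is even and at least four.

For each pair $\{u,v\}$ of distinct levels, add a \emph{check digit} $c$ after the levels, and place $\{c\}$ in both $\mathbb{A}_u$ and $\mathbb{A}_v$. For each source level $v$, also place in $\mathbb{A}_v$ the sets of nodes listed in Table~\ref{tab}. Let $\mathcal{P}$ be the instance of this layout, and let $\ell=m-N/2$.

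\begin{table}[t]
\centering
\caption{Sets of nodes placed in $\mathbb{A}_v$}
\label{tab}
\begin{tabular}{@{}ll@{}}
\toprule
Level & Sets\\
\midrule
$v\in T_1$ & $K_0\cup Y$ and $K_0\cup M$\\
\addlinespace
$v\in T_2$ & $K_j\cup M_j$ for every $j\in[1:k]$\\
 & $K_j\cup Y\cup M_H$ for every receiver $(H,j)$ of $\mathcal{I}$\\
\addlinespace
$v\in T_3$ & $M$ and $K_0\cup Z$\\
 & $K_j\cup(M\setminus M_j)$ for every $j\in[1:k]$\\
\bottomrule
\end{tabular}
\end{table}

\subsubsection{The basic idea}

The groups $M_j$ hold the messages of $\mathcal{I}$, and $Y$ holds its codeword. A layout can only demand that a level be recoverable when all earlier levels are given. We get around this restriction with two keys, carried by $T_1$ and $T_2$. The first key forces $Y$ to be a function of the messages, and the second forces the receivers to decode.

There is one further difficulty. Lemma~\ref{lem:structure}(c) locates a message for a node only if that node occurs as a lead. We therefore give each node a private symbol, and use the check digits to force an optimal solution to include all private symbols. They are then removed with Lemma~\ref{lem:sw}.

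\subsubsection{The proof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Split the levels into $N/2$ pairs. For any family $\mathbb{D}$ as in Lemma~\ref{lem:structure}, part~(b) of that lemma gives at most $N/2$ messages that meet all non-empty members. By Lemma~\ref{lem:rank}, $L^*\le N/2$, so $\beta(\mathcal{P})\ge m-L^*\ge\ell$. It remains to show that $\sigma(\mathcal{P})=N/2$ if and only if $\beta(\mathcal{I})\le b/a$.

\medskip
\noindent\underline{Achievability.} Suppose that $\beta(\mathcal{I})\le b/a$, and fix $\epsilon>0$. By parallel use of a code of rate at most $(b+\epsilon)/a$, we obtain a code for $\mathcal{I}$ with message alphabet $\mathcal{X}^a$ and at most $q^{b+\epsilon}$ codewords, where $q=|\mathcal{X}|$ can be arbitrarily large. Split its fibres into parts with at most $q^{ka-b}$ words each. This adds at most $q^b$ codewords. With $q'=\lceil2q^{1+\epsilon}\rceil$, we can therefore write a codeword as $b$ symbols of $\mathbb{Z}_{q'}$, and a position within a fibre as $ka-b$ symbols of $\mathbb{Z}_{q'}$. Regard $\mathcal{X}$ as a subset of $\mathbb{Z}_{q'}$.

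Let $z_1,\dotsc,z_N$ be independent. For $v\in T_3$, let $z_v$ be uniform on $\mathcal{X}$; these are the $ka$ symbols of the messages of $\mathcal{I}$. Let every other $z_v$ be uniform on $\mathbb{Z}_{q'}$. Give each node one symbol of $\mathbb{Z}_{q'}$ as its value, so that
\begin{itemize}
\item $M_j$ holds message $j$, and $K_j$ holds message $j$ plus $z_{T_2}$;
\item $Y$ holds the codeword, and $K_0$ holds the codeword plus $z_{T_1}$;
\item $Z$ holds the position of the message vector in its fibre.
\end{itemize}
Put $V_v=z_v$ for a source level $v$. For a node $e$, let $V_e$ be the pair consisting of its value and $z_e$. For the check digit $c$ of $\{u,v\}$, put $V_c=(z_u,z_v)$.

Each set in the first row of Table~\ref{tab} reveals $z_{T_1}$. Each set in the second row reveals $z_{T_2}$; for $K_j\cup Y\cup M_H$, this uses the decoder of receiver $(H,j)$. Each set in the third row reveals $z_{T_3}$ when both keys are given. So Lemma~\ref{lem:achieve} applies with $\eta=2\log q'$, and
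\begin{equation*}
\sigma(\mathcal{P})\ge\frac{N\log q}{2\log q'}.
\end{equation*}
Letting $q\to\infty$ and then $\epsilon\to0$ gives $\sigma(\mathcal{P})=N/2$.

\medskip
\noindent\underline{Converse.} Suppose that $\sigma(\mathcal{P})=N/2$. Take an admissible polymatroid that attains this value, multiply it by two, and call the result $f$. Then $f(i)\le2$ for all $i$, and $f([1:m])=N$. Define $F_v$ and $\delta_v$ from this $f$.

\emph{Step 1: Locating the nodes.} By~\eqref{eq:shearer}, $\delta_u+\delta_v\le2$ for all distinct levels $u,v$. Since $\sum_v\delta_v=N$, all of these inequalities are equalities. As $N\ge3$, every $\delta_v$ equals one, and $f(F_v)=v$.

In particular, every level occurs as a lead. Lemma~\ref{lem:structure}(c) gives, for each node $e$, a message $x_e\in F_e\setminus F_{e-1}$ that lies in every member of $\mathbb{D}$ whose pattern contains $e$. These messages are distinct. From now on, we identify each set of nodes with the corresponding set of messages $x_e$.

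Let $A\in\mathbb{A}_v$ be a set from Table~\ref{tab}. A member with lead $v$ has a pattern that meets $A$, so it contains one of the messages of $A$. By Lemma~\ref{lem:entropy}(a), $A\cup F_{v-1}$ determines $F_v$. Put $G_0=F_0$, $G_1=F_b$, $G_2=F_{a+b}$, and $G_3=F_t$. Iterating over the levels of a group gives
\begin{equation}\label{eq:rows}
A\cup G_{i-1}\text{ determines }G_i\quad\text{for each $A$ in row $i$}.
\end{equation}
Lemma~\ref{lem:entropy}(a) also shows that $\{x_e\}\cup F_{e-1}$ determines $F_e$. Since $x_e\in F_e$, we have $f(x_e\mid F_{e-1})=1$.

\emph{Step 2: Removing the private symbols.} Apply Lemma~\ref{lem:sw} once for each node $e$. This adds an element $W_e$ such that $x_e$ determines $W_e$, $f(W_e)\le1$, and $F_{e-1}\cup\{W_e\}$ determines $x_e$, and hence $F_e$. Let $W$ be the set of the $N-t$ new elements. By induction on $e$, the set $F_t\cup W$ determines $F_N$. Therefore
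\begin{equation*}
N-t\le f(W\mid F_t)\le f(W)\le\sum_ef(W_e)\le N-t.
\end{equation*}
It follows that $f(W_e)=1$ for all $e$, and that $f(W\mid F_v)=f(W)$ for all $v\le t$. The almost entropic polymatroid $g=f(\,\cdot\mid W)$ thus satisfies $g(F_v)=v$ for $v\le t$, and
\begin{equation*}
g(x_e)\le f(x_e\mid W_e)=f(x_e)-1\le1.
\end{equation*}
Conditioning preserves determination, so~\eqref{eq:rows} holds for $g$.

\emph{Step 3: Independence from the keys.} A set $A$ in the third row has $ka$ nodes. By~\eqref{eq:rows}, $g(A\mid G_2)\ge g(G_3)-g(G_2)=ka$. Since each node contributes at most one, every $A'\subseteq A$ satisfies $g(A'\mid G_2)=|A'|$, and so also $g(A'\mid G_1)=|A'|$. In particular,
\begin{equation}\label{eq:indep}
g(A'\cup G_i)=|A'|+g(G_i)
\end{equation}
for $i\in\{1,2\}$ and $A'\in\{M,K_0,K_1,\dotsc,K_k\}$.

\emph{Step 4: The codeword is a function of the messages.} By the first row and~\eqref{eq:indep},
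\begin{equation*}
g(K_0\cup Y\cup G_1)=g(K_0\cup Y)\le2b=g(K_0\cup G_1).
\end{equation*}
So $K_0\cup G_1$ determines $Y$. The set $K_0\cup M$ determines $G_1$, and hence also $Y$. Consequently,
\begin{equation*}
g(M\cup G_1\cup Y)\le g(K_0\cup M)\le b+ka=g(M\cup G_1).
\end{equation*}
Let $h=g(\,\cdot\mid G_1)$. We have shown that $M$ determines $Y$ under $h$. Moreover, \eqref{eq:indep} gives
\begin{equation*}
h(M)=ka,\quad h(M\cup G_2)=ka+a,\quad h(K_j\cup G_2)=2a.
\end{equation*}

\emph{Step 5: The receivers decode.} Fix a receiver $(H,j)$, and work with $h$. By the second row,
\begin{equation*}
h(K_j\cup M_j\cup G_2)=h(K_j\cup M_j)\le2a=h(K_j\cup G_2).
\end{equation*}
So $K_j\cup G_2$ determines $M_j$. The set $K_j\cup Y\cup M_H$ determines $G_2$, and hence also $M_j$.

We now remove $K_j$ from this statement. Since $K_j\cup M$ determines $G_2$, we have $h(K_j\cup M)\ge ka+a$, that is, $h(K_j\mid M)\ge a$. As $M$ determines $Y$ and $h(K_j)\le a$, it follows that $h(K_j\mid B)=a$ for every $B\subseteq M\cup Y$. Taking $B=Y\cup M_H$, with and without $M_j$, gives
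\begin{equation*}
h(M_j\mid Y\cup M_H)=h(M_j\mid K_j\cup Y\cup M_H)=0.
\end{equation*}

\emph{Step 6: Obtaining the index code.} For $B\subseteq[1:k]$, define $f'(B)=h(M_B\mid Y)/a$. This polymatroid is almost entropic. It satisfies $f'(j)\le1$ for all $j$, and $f'(j\mid H)=0$ for all receivers $(H,j)$. Also,
\begin{equation*}
f'([1:k])\ge\frac{h(M)-h(Y)}{a}\ge k-\frac ba.
\end{equation*}
Lemma~\ref{lem:variational}(a) gives $\beta(\mathcal{I})\le b/a$.
\end{IEEEproof}

\subsection{Undecidability}

This subsection alone depends on the following two results.
\begin{itemize}
\item Yashfe~\cite{yashfe}: No algorithm decides whether a given integer-valued set function is an almost entropic polymatroid.
\item Mat\'u\v{s}~\cite{matus}: An integer-valued polymatroid is almost entropic if and only if its free expansion, a matroid that can be computed from it, is almost entropic.
\end{itemize}
Together, they show that it is undecidable whether the rank function of a given matroid is almost entropic.

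\begin{corollary}\label{cor:undecidable}
Each of the following problems is undecidable.
\begin{enumerate}[(a)]
\item Given $m$, $S$, and an integer $\ell$, decide whether the complete-$S$ instance has $\beta=\ell$, or whether it has $\beta\le\ell$.
\item Given $m$ and $S$, decide whether the absent-receiver bound~\eqref{eq:chain} is tight for the complete-$S$ instance.
\item Given $m$, $\Lambda$, and an integer $s$, decide whether $\ex(\nu,m,\Lambda)=\nu^{s+o(1)}$.
\end{enumerate}
\end{corollary}

\begin{IEEEproof}
Consider a matroid of rank $r$ on $[1:k]$. We may assume that $0<r<k$, since the other cases are trivially entropic. As in~\cite{bkl}, let $\mathcal{I}$ have a receiver $(H,j)$ whenever $j\notin H$ lies in the matroid closure of $H$.

If the rank function is almost entropic, then Lemma~\ref{lem:variational}(a) gives $\beta(\mathcal{I})\le k-r$. Conversely, suppose that $\beta(\mathcal{I})\le k-r$, and let $f$ attain the maximum in that lemma. Every basis determines $[1:k]$ under $f$, and $f([1:k])\ge r$. So $f(B)=|B|$ for every basis $B$, and hence for every independent set $B$. Each set is determined by a maximal independent subset of it. Thus $f$ is the rank function.

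Applying Theorem~\ref{thm:main} with $\theta=k-r$ proves~(a). For~(b), note that $L^*$ is computable. If $m-L^*>\ell$ for the constructed instance, then $\beta\ne\ell$. Otherwise $m-L^*=\ell$, and $\beta=\ell$ if and only if~\eqref{eq:chain} is tight. So an algorithm for~(b) would decide the instances used for~(a). Part~(c) follows from~(a) and Theorem~\ref{thm:sets}.
\end{IEEEproof}

\section{Summary}

We showed that a list of permitted side-information sizes can express an arbitrary index-coding problem. Determining the optimal rates of all complete-$S$ instances is therefore as hard as determining the rates of all index-coding instances. We also found exact rates for a family of complete-$S$ instances on which the absent-receiver bound has an unbounded gap. Through Theorem~\ref{thm:sets}, these results disprove F\"uredi's conjecture and show that the growth exponent in the prescribed-intersection problem is undecidable.

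Our instances are very large, and the reduction is computable but not polynomial-time. It remains open how large the gap in~\eqref{eq:chain} can be for complete-$S$ instances as a function of $m$. We also leave open whether the equivalence holds for the integer code lengths of Remark~\ref{rem:integer}.

\appendix

\begin{IEEEproof}[Proof of Lemma~\ref{lem:variational}]
(a) The feasible set is compact and contains the zero function, so the maximum exists. Given a code of rate $\rho$, let $X$ be uniform on a largest fibre, which has at least $q^{m-\rho}$ words. Then $f(A)=\ent(X_A)/\log q$ is feasible, and $f([1:m])\ge m-\rho$. So the maximum is at least $m-\beta(\mathcal{I})$.

Conversely, let $f$ be feasible with $f([1:m])>0$, let $n$ be the number of receivers, and fix a small $\epsilon>0$. Choose $X_1,\dotsc,X_m$ and $c>0$ with $|c\,\ent(X_A)-f(A)|<\epsilon$ for all $A$. By continuity, we may assume that the joint distribution is rational.

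For a large multiple $s$ of its denominator, let $\mathcal{K}_0$ be the set of length-$s$ sequences of exactly this joint type. View each sequence as a word with $m$ coordinates, and put $\Gamma=2^{s/c}$. The standard bounds on type classes give the following:
\begin{itemize}
\item $|\mathcal{K}_0|\ge\Gamma^{f([1:m])-2\epsilon}$.
\item Each coordinate takes at most $\Gamma^{1+\epsilon}$ values in $\mathcal{K}_0$.
\item For each receiver $(H,j)$ and each value of $x_H$, the list of values of $x_j$ that occur with it has length at most $\Gamma^{2\epsilon}$.
\end{itemize}
Label each word with the position of $x_j$ in this list, for each of the $n$ receivers. Let $\mathcal{K}$ be a largest class of words with equal labels. Then
\begin{equation*}
|\mathcal{K}|\ge\Gamma^{f([1:m])-2(n+1)\epsilon},
\end{equation*}
and within $\mathcal{K}$ the value of $x_H$ determines $x_j$ for every receiver.

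Regard $\mathcal{K}$ as a subset of $\mathbb{Z}_q^m$, where $q=\lfloor\Gamma^{1+\epsilon}\rfloor$. A uniformly random translate of $\mathcal{K}$ contains a given word with probability $|\mathcal{K}|/q^m$. By the union bound, some $\lceil(q^m/|\mathcal{K}|)(1+m\ln q)\rceil$ translates cover $\mathbb{Z}_q^m$. The sender transmits the index of the first translate that contains the message vector, and every receiver can decode. Letting $s\to\infty$ and then $\epsilon\to0$ gives $\beta(\mathcal{I})\le m-f([1:m])$.

(b) All flats other than $[1:m]$ are absent if and only if each present $H$ determines some message outside $H$. This means that $f(D(H)\mid H)=0$ for all $H\in\mathbb{U}$, for some decoding choice $D$. Apply~(a) to each of the finitely many choices.
\end{IEEEproof}

\medskip

\begin{IEEEproof}[Proof of Lemma~\ref{lem:sw}]
Fix $\epsilon>0$, and choose random variables $X$ and $c>0$ such that $c\,\ent$ is within $\epsilon$ of $f$ on all sets. Take $s$ independent copies $X^s$. By the Slepian--Wolf theorem~\cite{sw} and Fano's inequality, for large $s$ there is a function $W$ of $X_A^s$ with
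\begin{equation*}
\ent(W)\le s\,\ent(X_A\mid X_B)+\frac{s\epsilon}{c},\qquad
\ent(X_A^s\mid W,X_B^s)\le\frac{s\epsilon}{c}.
\end{equation*}
Multiply the entropy function of $(X^s,W)$ by $c/s$. These functions remain bounded as $\epsilon\to0$, so a subsequence converges. Its limit is the required extension.
\end{IEEEproof}

\end{document}
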